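\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{On near coincidences between ordinates of zeros of $\zeta(s)$ and its derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove unconditionally that $\liminf|\gamma_c-\gamma'|\log\gamma'=0$, where $\gamma'$ runs through the ordinates of zeros of $\zeta'(s)$ and $\gamma_c$ is the nearest ordinate of a zero of $\zeta(s)$. This settles a problem posed by Garaev and Y{\i}ld{\i}r{\i}m. We also show that, unless $k=a=0$, the ordinates of the zeros of $\zeta^{(k)}(s)-a$ approximate every finite pattern on the scale $1/\log T$.
\end{abstract}

\paragraph*{2020 Mathematics Subject Classification:} 11M26 (11M06, 11J68).

\paragraph*{Key words:} Riemann zeta-function, zeros of derivatives, small gaps, Ridout's theorem.

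\section{Introduction}

Throughout, $s=\sigma+it$, the letter $p$ stands for a prime, $T$ is large, and
$$
L=\log\frac{T}{2\pi},\qquad H=T^{3/4}.
$$
We write $\rho=\beta+i\gamma$ and $\rho'=\beta'+i\gamma'$ for non-real zeros of $\zeta(s)$ and $\zeta'(s)$.

Interest in the zeros of $\zeta'(s)$ goes back to Speiser~\cite{Sp}, who proved that the Riemann hypothesis (RH) holds exactly when none of them lies in $0<\sigma<\frac12$. By Berndt's counting formula~\cite{Be}, the $\gamma'$ near $T$ have asymptotically the same mean spacing $2\pi/\log T$ as the $\gamma$. Levinson and Montgomery~\cite{LM} showed that most $\rho'$ are close to the critical line, although infinitely many have $\beta'>1$ (see \cite[Theorem 11.5 (C)]{T}).

How close the two sets of zeros can come, relative to their mean spacing, is a more delicate matter. Let $\gamma^+$ be the next ordinate strictly above $\gamma$, and let $\gamma_c$ be an ordinate of a zero of $\zeta(s)$ nearest to $\gamma'$. Consider the statements
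\begin{itemize}
\item[(i)] \quad $\liminf\limits_{\gamma'\to\infty}(\beta'-\frac12)\log\gamma'=0$;
\item[(ii)] \quad $\liminf\limits_{\gamma\to\infty}(\gamma^+-\gamma)\log\gamma=0$;
\item[(iii)] \quad $\liminf\limits_{\gamma'\to\infty}|\gamma_c-\gamma'|\log\gamma'=0$.
\end{itemize}
Soundararajan~\cite{So} conjectured that (i) and (ii) are equivalent under RH, and Zhang~\cite{Zh} proved under RH that (ii) implies (i). Statement (iii) was posed by Garaev and Y{\i}ld{\i}r{\i}m~\cite{GY}, who deduced it from RH together with (i). They also proved the unconditional bound $|\gamma_c-\gamma'|\ll|\beta'-\frac12|^{1/2}$, which Ge~\cite{Ge1} improved under RH by a factor $\sqrt{\log\log\gamma'}$. Further relations between (i) and (ii), and between their positive proportion versions, are due to Ki~\cite{Ki}, Farmer and Ki~\cite{FK}, Radziwi{\l\l}~\cite{Ra} and Ge~\cite{Ge2}.

As far as we know, none of the three statements has been established before, even under RH. Towards (ii), Bondarenko and Heap~\cite{BH} under RH, and Durkan and Pearce-Crump~\cite{DP} unconditionally, have recently found infinitely many gaps shorter than $\frac12+\varepsilon$ times the mean spacing, with zeros counted by multiplicity. Under RH, such results and Zhang's theorem bound the lower limit in (iii) by a positive constant. The obstacle to going further is that a resolution of $\varepsilon/\log T$ calls for Dirichlet polynomials of length about $T^{c/\varepsilon}$, which the mean value theorem cannot handle.

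\section{Statement of the results}

All our results are unconditional. The first shows that every real number is a limit point of the normalized differences $(\gamma'-\gamma)\log\gamma'$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $u$ be real, $0<\varepsilon\le1$ and $T\ge T_0(u,\varepsilon)$. Then at least $H(\log T)^{-C/\varepsilon}$ zeros $\rho'$ of $\zeta'(s)$ with $T<\gamma'<T+H$ satisfy
$$
u<(\gamma'-\gamma)\log\gamma'<u+\varepsilon
$$
for some zero $\frac12+i\gamma$ of $\zeta(s)$ of odd order on the critical line.
\end{theorem}

\begin{cor}\label{cor:iii}
Statement {\rm(iii)} is true.
\end{cor}

We have no way of placing a zero of $\zeta(s)$ to within $\varepsilon/L$, and we do not try to. Instead we place many zeros of $\zeta'(s)$, with different real parts, so that their ordinates form a fine net in an interval of length $2K/L$. We then show that the interval contains the ordinate of a critical zero, with $K$ independent of the fineness of the net. The construction works for all the functions
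$$
F(s)=\zeta^{(k)}(s)-a,\qquad k\ge0,\quad a\in\mathbb{C},\quad (k,a)\ne(0,0).
$$

\begin{theorem}\label{thm:pattern}
There is an absolute constant $K\ge1$ with the following property. Fix $F$ as above, real numbers $u_1,\dots,u_M$, and $\varepsilon>0$. Then there are distinct numbers $\sigma_1,\dots,\sigma_M>1$ such that, for all large $T$, the following hold simultaneously on a set of $t\in[T+\frac14H,T+\frac34H]$ of measure $\gg HL^{-2M}$:
\begin{itemize}
\item[\rm(a)] for each $j$, the function $F$ has a simple zero within $\varepsilon/L$ of $\sigma_j+i(t+u_j/L)$;
\item[\rm(b)] $\zeta(s)$ has a zero $\frac12+i\gamma$ of odd order with $\gamma$ real and $|\gamma-t|\le K/L$.
\end{itemize}
The implied constant may depend on $F$, $\varepsilon$ and the $u_j$.
\end{theorem}

In particular, a strong form of (ii) holds for every function $\zeta^{(k)}(s)-a$ other than $\zeta(s)$ itself.

\begin{cor}\label{cor:gaps}
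Let $\tau_1<\tau_2<\cdots$ be the distinct positive ordinates of the zeros of $F$ in $\sigma>1$. For every fixed $m\ge1$,
$$
\liminf_{n\to\infty}(\tau_{n+m}-\tau_n)\log\tau_n=0.
$$
\end{cor}

The main new tool is an equidistribution theorem which passes the length barrier mentioned in \S1. Let $\Omega$ be the product of one unit circle for each prime, with coordinates $X(p)$, and let $\E$ denote the mean over $\Omega$. Extend $X$ multiplicatively to the positive rationals, and let $X_t\in\Omega$ be given by $X_t(r)=r^{-it}$. For $r=m/n$ in lowest terms put $h(r)=mn$, and define
$$
\|f\|_\kappa=\sum_r|c(r)|h(r)^\kappa\qquad\text{for}\qquad f=\sum_rc(r)X(r).
$$
Fix a smooth $W\ge0$ of integral $1$ supported in $[\frac14,\frac34]$, and put
$$
\langle f\rangle=\frac1H\int f(X_t)\,W\Bigl(\frac{t-T}{H}\Bigr)\,dt .
$$
We call a function $D$, depending on $T$, \emph{short} if
$$
D=\sum_{h(r)\le T^{3/5}}d(r)X(r),\qquad d(r)\ll_\epsilon T^\epsilon h(r)^{-1/2}\quad\text{for every }\epsilon>0.
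$$

\begin{theorem}\label{thm:equi}
Fix $0<\kappa\le\frac12$ and $A\ge1$, and let $D$ be short. Uniformly for real-valued $g$ with $\|g\|_\kappa\le AL$,
$$
\bigl\langle e^{ig}|D|^2\bigr\rangle=\E\bigl(e^{ig}|D|^2\bigr)+O(T^{-\kappa/50}).
$$
\end{theorem}

The point is that $A$ is arbitrary. The comparison of $X_t$ with a random point of $\Omega$ is Bohr's method \cite[Chapter XI]{T}. The closest quantitative results known to us are those of Lamzouri, Lester and Radziwi{\l\l}~\cite{LLR1,LLR2}, who compare characteristic functions of $\log\zeta(\sigma+it)$, for $\frac12<\sigma<1$, at frequencies up to a constant times $(\log T)^\sigma$. In our setting $e^{ig}$ has effective length $T^{O(A)}$, but nearly all of this length comes from high powers of a fixed finite set of primes. Such frequencies are controlled by Ridout's extension of Roth's theorem.

We should state the limitations. The zeros $\rho'$ that we produce have $\beta'>1$, and we do not prove (i), (ii) or their equivalence. Because of Ridout's theorem, our proof gives no effective value of $T_0$.

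\section{Preliminaries}

For a finite set $S$ of primes, let $h_S(r)$ be the largest divisor of $h(r)$ having no prime factor in $S$.

\begin{lemma}\label{lem:Ridout}
For every $\delta>0$ and every positive rational $r\ne1$,
$$
|\log r|\gg h(r)^{-1/2}\qquad\text{and}\qquad|\log r|\gg_{S,\delta}h_S(r)^{-1}h(r)^{-\delta}.
$$
\end{lemma}

\begin{proof}
We may assume that $r=m/n\in[\frac12,2]$ with $(m,n)=1$, so that $h(r)\asymp n^2$. The first bound follows from $|m-n|\ge1$. Ridout's theorem (\cite{Ri}; see also \cite[\S6.2]{BG}), with target $1$ at the real place and targets $0$ or $\infty$ at the primes of $S$, states that
$$
\Bigl|\frac mn-1\Bigr|\prod_{p\in S}|mn|_p\gg_{S,\delta}\max(m,n)^{-2-\delta}.
$$
The product equals $h_S(r)/h(r)$, and the second bound follows.
\end{proof}

We shall detect critical zeros by Selberg's method~\cite{Se}, using very smooth cutoffs of the kind constructed by Ingham~\cite{In}. Let $\phi$ be the convolution of the uniform probability densities on $[-\ell_n,\ell_n]$, $n\ge2$, where $\ell_n=c/(n\log^2n)$ and $\sum\ell_n=\frac1{200}$. Then
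$$
\widehat\phi(z):=\int\phi(x)e^{zx}\,dx=\prod_{n\ge2}\frac{\sinh\ell_nz}{\ell_nz}
$$
is even and entire. Since $|\sinh w|/|w|\le e^{|\Re w|}\min(1,|w|^{-1})$, we have
\begin{equation}\label{eq:decay}
\widehat\phi(z)\ll_\alpha\exp\bigl(\tfrac1{200}|\Re z|-|z|^\alpha\bigr)\qquad\text{for every }0<\alpha<1.
\end{equation}
On the line $\Re z=1$ define the complex measure $d\nu_\theta(z)=\widehat\phi(z)e^{\theta z}\,dz/(2\pi iz)$, and put
$$
v_\theta(x)=\int e^{-xz}\,d\nu_\theta(z)=\int_{x-\theta}^\infty\phi(y)\,dy .
$$
Thus $v_\theta(x)=0$ for $x\ge\theta+\frac1{200}$, and $\nu_\theta$ has total mass $1$ when $\theta\ge\frac1{200}$. Write $\zeta(s)^{-1/2}=\sum q(n)n^{-s}$, so that $|q(n)|\le1$. For real $u$ define functions on $\Omega$ by
$$
U(u)=\sum_n\frac{X(n)}{n^{1/2+iu/L}}\,v_{1/2}\Bigl(\frac{\log n}L\Bigr),\qquad
V(u)=\sum_n\frac{q(n)X(n)}{n^{1/2+iu/L}}\,v_{1/100}\Bigl(\frac{\log n}L\Bigr).
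$$
Their lengths are at most $T^{0.505}$ and $T^{0.015}$. Put
$$
f_1=UV^2,\qquad f_2=U|V|^2,\qquad f_3=U\overline V^{\,2},
$$
and, for a fixed $K\ge1$,
$$
D_1=\frac1{2K}\int_{-K}^K(f_1(u)-1)\,du,\qquad
D_j=\frac1{2K}\int_{-K}^Ke^{i(j-1)u/2}f_j(u)\,du\quad(j=2,3).
$$
The $D_j$ involve only $r$ with $h(r)\le T^{0.535}$, and they are short by the divisor bound.

\begin{lemma}\label{lem:sign}
Let $T$ be large and $t\in[T+\frac14H,T+\frac34H]$. If assertion {\rm(b)} of Theorem~\ref{thm:pattern} fails, then $|D_1|^2+|D_2|^2+|D_3|^2\ge\frac17$ at $X=X_t$.
\end{lemma}

\begin{proof}
Write $\zeta(s)=\chi(s)\zeta(1-s)$ and $\chi(\frac12+it)=e^{-2i\vartheta(t)}$, so that $Z(t)=e^{i\vartheta(t)}\zeta(\frac12+it)$ is real. For any $t\in[T,T+H]$ we have, at $X=X_t$,
$$
U(0)=\frac1{2\pi i}\int_{\Re w=1}\zeta(\tfrac12+it+w)\,\widehat\phi(Lw)\,e^{Lw/2}\,\frac{dw}w .
$$
When the contour is moved to $\Re w=\pm1/L$, the pole of $\zeta$ and the range $|w|>T^\epsilon$ contribute negligibly, by \eqref{eq:decay}. In the remaining range we have the classical bound $\zeta\ll T^{1/6+\epsilon}$ \cite[Chapter V]{T}. The line $\Re w=1/L$ therefore gives $U(0)\ll T^{1/6+\epsilon}$.

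Now move to $\Re w=-1/L$, picking up the residue $\zeta(\frac12+it)$. Apply the functional equation and Stirling's formula in the form
$$
\chi(\tfrac12+it+w)=e^{-2i\vartheta(t)-Lw}\bigl(1+O(T^{-1/4+\epsilon})\bigr)\qquad(|w|\le T^\epsilon),
$$
and replace $w$ by $-w$. This gives
$$
\zeta(\tfrac12+it)=U(0)+e^{-2i\vartheta(t)}\,\overline{U(0)}+O(T^{-1/13}).
$$

We use this at the heights $t+u/L$ with $|u|\le K$. Since $|V(u)|^2\ll T^{0.015}$ and $\vartheta(t+u/L)=\vartheta(t)+u/2+O(T^{-1/4})$, we get
\begin{align*}
\frac1{2K}\int_{-K}^K\zeta\bigl(\tfrac12+it+\tfrac{iu}L\bigr)V(u)^2\,du&=1+D_1+e^{-2i\vartheta(t)}\overline{D_3}+o(1),\\
\frac1{2K}\int_{-K}^KZ\bigl(t+\tfrac uL\bigr)|V(u)|^2\,du&=2\Re\bigl(e^{i\vartheta(t)}D_2\bigr)+o(1).
\end{align*}
The two integrands have the same modulus. If (b) fails, the second does not change sign. Hence $1\le|D_1|+2|D_2|+|D_3|+o(1)$, and the lemma follows from Cauchy's inequality.
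\end{proof}

\section{Proof of Theorem~\ref{thm:equi}}

Since $h(r_1r_2)\le h(r_1)h(r_2)$, each of our norms is submultiplicative, and so $\|e^f\|_\kappa\le\exp\|f\|_\kappa$. Choose a fixed $N$ with $AN^{-\kappa/2}\le\kappa/40$, and let $S$ be the set of primes up to $N$. Write $g=g_1+g_2$, where $g_1$ consists of the terms with $h_S(r)=1$. Both parts are real-valued.

We have $\|e^{ig_1}\|_\kappa\le T^A$. With $B=(A+1)/\kappa$, the terms of $e^{ig_1}$ having $h(r)>T^B$ therefore contribute at most $T^{-1}$, uniformly on $\Omega$. Only $O(L^{|S|})$ terms remain, and their coefficients have modulus at most $1$ because $|e^{ig_1}|=1$.

Every term of $g_2$ has $h(r)>N$. Hence $\|g_2\|_{\kappa/2}\le\kappa L/40$ and $\|e^{ig_2}\|_{\kappa/2}\le T^{\kappa/40}$. The terms of $e^{ig_2}$ having $h(r)>T^{1/10}$ contribute at most $T^{-\kappa/40}$. Multiplying the two truncated series, we obtain
\begin{equation}\label{eq:trunc}
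e^{ig}=Q+O(T^{-\kappa/40}),\qquad Q=\sum_{r_0}b(r_0)X(r_0),\qquad\sum_{r_0}|b(r_0)|\ll T^{1/50},
\end{equation}
uniformly on $\Omega$, where every $r_0$ that occurs satisfies
\begin{equation}\label{eq:heights}
h(r_0)\le T^{B+1},\qquad h_S(r_0)\le T^{1/10}.
\end{equation}

Next write $|D|^2=\sum c(r)X(r)$, the sum being over $h(r)\le T^{6/5}$. If $r=r_1/r_2$, then $h(r_1)h(r_2)=l^2h(r)$ for an integer $l$. By the divisor bound, each $l$ arises from $O(T^\epsilon)$ pairs $r_1,r_2$. Summing $1/l$, we find that $c(r)\ll T^\epsilon h(r)^{-1/2}$ for every $\epsilon>0$. Now
$$
\langle Q|D|^2\rangle-\E(Q|D|^2)=\sum_{r_0r\ne1}b(r_0)c(r)\langle X(r_0r)\rangle .
$$
Put $\Delta=T^{0.01}/H=T^{-0.74}$. As $\langle X(r)\rangle\ll_J(1+H|\log r|)^{-J}$ for every $J$, the terms with $|\log r_0r|>\Delta$ contribute $O(T^{-1})$.

Fix $r_0$ and consider the $r$ with $0<|\log r_0r|\le\Delta$. We apply the second bound of Lemma~\ref{lem:Ridout} to $r_0r$, with $\delta=0.04/(B+3)$. By \eqref{eq:heights} it gives $\Delta\gg T^{-0.14}h(r)^{-1}$, that is,
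$$
h(r)\gg T^{3/5}.
$$
By the first bound of Lemma~\ref{lem:Ridout}, the numbers $\log r$ with $h(r)\le2R$ are $\gg1/R$ apart. So $O(1+R\Delta)$ of our $r$ have $R<h(r)\le2R$. Summing over dyadic $R$ with $T^{3/5}\ll R\le T^{6/5}$, we obtain
$$
\sum_{0<|\log r_0r|\le\Delta}|c(r)|\ll T^\epsilon\bigl(T^{-3/10}+T^{3/5}\Delta\bigr)\ll T^{-0.13}.
$$
Summation over $r_0$ now gives
$$
\langle Q|D|^2\rangle=\E(Q|D|^2)+O(T^{-1/10}).
$$
The case $Q=1$ shows that $\langle|D|^2\rangle=c(1)+o(1)\ll T^\epsilon$, and $\E|D|^2=c(1)$. The error term in \eqref{eq:trunc} therefore contributes $O(T^{-\kappa/40+\epsilon})$ to either mean. This proves Theorem~\ref{thm:equi}.

\section{Proof of Theorem~\ref{thm:pattern}}

We need two lemmas about $\Omega$. The first says that Selberg's method is unaffected when the small primes are fixed in any way. Let $\E_P$ denote the mean over the $X(p)$ with $p>P$, the other coordinates being held fixed.

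\begin{lemma}\label{lem:cond}
There is an absolute constant $K\ge1$ such that, for each fixed $0<\delta<1$, for $P=L^{2-\delta}$ and for $T\ge T_0(\delta)$,
$$
\E_P\bigl(|D_1|^2+|D_2|^2+|D_3|^2\bigr)\le\tfrac1{100}
$$
for all values of the $X(p)$ with $p\le P$.
\end{lemma}

\begin{proof}
We have
$$
U(u)=\int\prod_{p\le e^L}\bigl(1-X(p)p^{-1/2-(z+iu)/L}\bigr)^{-1}\,d\nu_{1/2}(z).
$$
The same formula holds for $V(u)$, with exponent $\frac12$ and measure $\nu_{1/100}$. Thus $f_j(u)\overline{f_j(u')}$ is the integral of $\prod_{p\le e^L}E_p$ over six variables $z_l,z_l'$ $(1\le l\le3)$, against a fixed product measure $\nu$ of total mass $1$, where
$$
E_p=\prod_{l=1}^3\bigl(1-X(p)p^{-1/2-\alpha_l/L}\bigr)^{-e_l}\bigl(1-\overline{X(p)}p^{-1/2-\alpha_l'/L}\bigr)^{-e_l}
$$
and $(e_1,e_2,e_3)=(1,-\frac12,-\frac12)$. Here $\alpha_l=z_l+iu$ and $\alpha_l'=\overline{z_l'}-iu'$ for $l\le4-j$. For $l>4-j$ the roles of $u$ and $u'$ are interchanged. Put
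$$
b(x)=\sum_le_le^{-\alpha_lx},\qquad b^*(x)=\sum_le_le^{-\alpha_l'x},\qquad R=\sum_l(|\alpha_l|+|\alpha_l'|),
$$
and $x_p=(\log p)/L$. Since $\sum e_l=0$, both $b(x)$ and $b^*(x)$ are $O(\min(1,Rx))$ for $x\ge0$. Also
$$
\log E_p=\sum_{m\ge1}\frac{b(mx_p)X(p)^m+b^*(mx_p)X(p)^{-m}}{mp^{m/2}} .
$$

For the small primes this gives, whatever the values of $X(p)$,
$$
\sum_{p\le P}|\log E_p|\ll\sqrt P\,\min(1,R/L)\le R^{1-\delta/2}.
$$
For fixed $R$ the middle expression tends to $0$. For the other primes,
$$
\E E_p=1+\frac{b(x_p)b^*(x_p)}p+O(p^{-3/2}).
$$
By Mertens' estimates, the product of these means over $P<p\le e^L$ is at most $R^{O(1)}$ in modulus, and for fixed parameters it tends to
$$
I=\exp\int_0^1b(x)b^*(x)\,\frac{dx}x .
$$
In view of \eqref{eq:decay}, the majorant $\exp(O(R^{1-\delta/2}))$ is integrable against $|\nu|$. By dominated convergence,
$$
\E_P\bigl(f_j(u)\overline{f_j(u')}\bigr)\longrightarrow C_j(u-u'):=\int I\,d\nu .
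$$
The convergence is uniform in the fixed coordinates, and bounded for bounded $u,u'$. The functions $C_j$ do not depend on $\delta$. The same argument with $b^*=0$ gives $\E_Pf_1(u)\to1$.

It remains to study $C_j(v)$ for large $v=u-u'$. For $\Re w=2$,
$$
\int_0^1(1-e^{-wx})\frac{dx}x=\log w+c_0+O(|w|^{-1}),
$$
where $c_0$ is Euler's constant. Using $\sum e_l=0$ again, we get
$$
I=\prod_{l,m}(\alpha_l+\alpha_m')^{-e_le_m}\exp\bigl(O(|\alpha_l+\alpha_m'|^{-1})\bigr).
$$
If $l,m$ are both at most $4-j$, or both greater than $4-j$, then $\alpha_l+\alpha_m'=z_l+\overline{z_m'}\pm iv$. Otherwise $\alpha_l+\alpha_m'$ does not involve $v$. The sum of $e_le_m$ over pairs of the first kind is $(j-1)^2/2$. Hence
$$
|I|\le(1+|v|)^{-(j-1)^2/2}\Bigl(\sum_l(|z_l|+|z_l'|)\Bigr)^{O(1)} .
$$
When $j=1$ every pair contains $+iv$, so that $I\to1$ as $|v|\to\infty$. Thus the $C_j$ are bounded, and as $|v|\to\infty$ we have $C_1(v)\to1$ and $C_2(v),C_3(v)\to0$.

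Consequently the upper limit of $\E_P\sum|D_j|^2$ as $T\to\infty$ is at most
$$
\frac1{2K}\int_{-2K}^{2K}\bigl(|C_1(v)-1|+|C_2(v)|+|C_3(v)|\bigr)\,dv .
$$
This is less than $\frac1{200}$ for a suitable absolute constant $K$.
\end{proof}

We fix this value of $K$. For $\sigma>1$ put $\zeta(s,X)=\sum X(n)n^{-s}$ and $F(s,X)=\zeta^{(k)}(s,X)-a$, so that $F(s,X_t)=F(s+it)$. The second lemma finds a point of $\Omega$ at which $F$ has $M$ real zeros that can be moved independently. The use of three groups of primes to produce a given small complex number follows Saias and Weingartner~\cite{SW}.

\begin{lemma}\label{lem:zeros}
There are distinct $\sigma_1,\dots,\sigma_M\in(1,2)$ and $X^*\in\Omega$ such that
$$
F(\sigma_j,X^*)=0,\qquad F'(\sigma_j,X^*)\ne0\qquad(1\le j\le M),
$$
and such that the map $X\mapsto(F(\sigma_j,X))_j\in\mathbb{C}^M$ has non-zero real Jacobian at $X^*$ with respect to the arguments of some $2M$ of the coordinates $X(p)$.
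\end{lemma}

\begin{proof}
Let $p_n$ be the $n$th prime and $\omega=e^{2\pi i/3}$, and start from $X^0(p_n)=\omega^n$. Since $\sum\omega^np_n^{-s}$ converges for $\sigma>0$, the function $\log\zeta(s,X^0)$ extends holomorphically to $\sigma>\frac12$. Let $b_0$ be its value at $s=1$. Let $b$ be a logarithm of $a$ if $k=0$, and let $b=0$ otherwise.

By the inverse function theorem there are smooth unimodular functions $w_0,w_1,w_2$ on a small disc about $0\in\mathbb{C}$ such that
$$
w_l(0)=\omega^l,\qquad w_0(c)+w_1(c)+w_2(c)=3c.
$$
To \emph{give a block of primes the value} $c$ will mean to put $X(p_n)=w_{n\bmod3}(c)$ on that block.

Let $\lambda>0$ be small, $\delta_j=\lambda^{j+1}$ for $0\le j\le M$, and $\sigma_j=1+\delta_j$. Fix $B>0$ so large that $(b-b_0)/B$ lies in the disc, and give this value to the block $1<\delta_0\log p\le e^B$. For $1\le j\le M$ and $1\le l\le k+2$, give the block $l<\delta_j\log p\le l+1$ a variable value $c_{jl}$. These blocks are disjoint when $\lambda$ is small. Keep $X=X^0$ elsewhere, and consider
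$$
y_{jm}=(-\delta_j)^m(\log\zeta)^{(m)}(\sigma_j,X)\qquad(1\le j\le M,\quad0\le m\le k+1).
$$

We let $\lambda\to0$. The point $X^0$ contributes $b_0+o(1)$ to $y_{j0}$, and $o(1)$ to the other $y_{jm}$. Higher powers of the primes in the blocks contribute $o(1)$. By the prime number theorem, giving the value $c$ to a block $x_1<\delta_{j'}\log p\le x_2$ changes $y_{jm}$ by
$$
c\int_{x_1}^{x_2}(\mu x)^me^{-\mu x}\,\frac{dx}x+o(1),\qquad\mu=\delta_j/\delta_{j'} .
$$
Indeed, each class of $n$ modulo $3$ carries asymptotically a third of the weights $(\delta_j\log p_n)^mp_n^{-\sigma_j}$. For the same reason the formula may be differentiated in the real and imaginary parts of $c$. Here $\mu\to0$ if $j'<j$, and $\mu\to\infty$ if $j'>j$. Hence the map $(c_{jl})\mapsto(y_{jm})$ converges in $C^1$, near $0$, to the affine map
$$
y_{jm}=\sum_lc_{jl}\int_l^{l+1}x^{m-1}e^{-x}\,dx+\mathbf 1_{m=0}\Bigl(b+\sum_{1\le j'<j}\sum_lc_{j'l}\log\frac{l+1}l\Bigr).
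$$

The linear part is block triangular. Its diagonal blocks are invertible: a real polynomial of degree at most $k+1$ whose integral against $e^{-x}dx/x$ vanishes on each of $k+2$ disjoint intervals has $k+2$ zeros, and so is zero. It follows that, for small $\lambda$, every $(y_{jm})$ in a fixed neighbourhood of the point $y_{j0}=b$, $y_{jm}=0$ $(m\ge1)$ is attained with non-zero Jacobian.

Fix a small $\eta>0$. If $k=0$, take $y_{j0}=b$ and $y_{j1}=\eta$. If $k\ge1$, take
$$
y_{j0}=\dots=y_{j,k-1}=0,\qquad y_{jk}=(-\delta_j)^ka,\qquad y_{j,k+1}=\eta .
$$
Let $X^*$ be the resulting point. Since
$$
\zeta(\sigma_j-\delta_jz,X)=\exp\Bigl(\sum_{m=0}^{k+1}\frac{y_{jm}z^m}{m!}+O(z^{k+2})\Bigr),
$$
we have $F(\sigma_j,X^*)=0$, and $F'(\sigma_j,X^*)\ne0$ when $\lambda$ is small. Moreover $F(\sigma_j,X)$ is a holomorphic function of $y_{j0},\dots,y_{jk}$ alone, with non-zero derivative in $y_{jk}$. So $(F(\sigma_j,X))_j$ has real rank $2M$ as a function of the $c_{jl}$. By the chain rule it has rank $2M$ as a function of the finitely many arguments of the $X(p)$ in the blocks, and we select $2M$ of these.
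\end{proof}

We now prove Theorem~\ref{thm:pattern}. Take $\sigma_j$ and $X^*$ from Lemma~\ref{lem:zeros}, and put
$$
\delta=\min_j(\sigma_j-1),\qquad P=L^{2-\delta},\qquad s_j=\sigma_j+iu_j/L .
$$
Write $F(s_j,X)=G_j+R_j$, where $R_j$ is the part of the Dirichlet series over those $n$ that have a prime factor greater than $P$. Then $G=(G_1,\dots,G_M)$ depends only on the $X(p)$ with $p\le P$, and $\|G_j\|_{\delta/2}\ll1$. In $R_j$ we group the terms according to the largest divisor $m$ of $n$ composed of primes greater than $P$. Orthogonality then gives
\begin{equation}\label{eq:tail}
\E_P|LR_j|^2\ll L^2\sum_{m>P}\frac{(\log m)^{2k}}{m^{2+2\delta}}=o(1)
\end{equation}
uniformly in the fixed coordinates, because $(2-\delta)(1+2\delta)>2$.

\medskip
\emph{The weight.} Write $X=(\theta,Y)$, where $\theta$ consists of the $2M$ arguments in Lemma~\ref{lem:zeros} and $Y$ of the other coordinates. As $T\to\infty$, the map $G$ and its $\theta$-derivatives converge uniformly on $\Omega$ to $(F(\sigma_j,X))_j$ and its $\theta$-derivatives, which are continuous. By the inverse function theorem there are a ball $\mathcal B$ about $\theta^*$, a neighbourhood $\mathcal V$ of $Y^*$ and a constant $c_1>0$ such that, for all large $T$ and all $Y\in\mathcal V$:
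\begin{itemize}
\item the map $\theta\mapsto G(\theta,Y)$ is injective on $\mathcal B$, with Jacobian of modulus $\asymp1$;
\item the image of the concentric ball $\frac12\mathcal B$ contains $\{z\in\mathbb{C}^M:|z|\le c_1\}$;
\item $|F'(s_j,X)|\ge c_1$ for $\theta\in\mathcal B$ and every $j$.
\end{itemize}
Fix a smooth function $0\le\psi\le1$ of finitely many coordinates which is supported in $\mathcal B\times\mathcal V$ and equals $1$ on $\frac12\mathcal B\times\mathcal V'$, where $\mathcal V'$ is a smaller neighbourhood of $Y^*$. Fix also a non-zero Schwartz function $\Phi\ge0$ on $\mathbb{C}^M=\mathbb{R}^{2M}$ whose Fourier transform has compact support. For a small fixed $\eta>0$ put
$$
w=\psi^2\,\Phi(LG/\eta).
$$
Changing variables from $\theta$ to $G$, we find for large $T$ that
\begin{equation}\label{eq:mass}
\E w\asymp(\eta/L)^{2M},\qquad\E\bigl(w\,|LG/\eta|^2\bigr)\le c_2\,\E w,
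\end{equation}
with $c_2$ and the implied constants independent of $\eta$. For large $T$ the weight $w$ depends only on the $X(p)$ with $p\le P$. So Lemma~\ref{lem:cond} and \eqref{eq:tail} give
\begin{equation}\label{eq:rest}
\E\Bigl(w\sum_{j=1}^3|D_j|^2\Bigr)\le\frac{\E w}{100},\qquad\E\Bigl(w\sum_{j=1}^M|LR_j|^2\Bigr)=o(\E w).
\end{equation}

\medskip
\emph{Transfer to the $t$-line.} Each function averaged in \eqref{eq:mass} and \eqref{eq:rest} is a sum of functions
$$
\Psi(LG/\eta)\,|\psi D|^2,
$$
where $\Psi(z)$ is $\Phi(z)$ or $|z|^2\Phi(z)$, and $D$ is $1$, $D_j$ or $LR_j$. We claim that, for every fixed $J$,
\begin{equation}\label{eq:transfer}
\bigl\langle\Psi(LG/\eta)|\psi D|^2\bigr\rangle=\E\bigl(\Psi(LG/\eta)|\psi D|^2\bigr)+O(L^{-J}).
\end{equation}

To see this, first truncate $LR_j$ at $n\le T^{1/2}$, at the cost of a uniform error $O(T^{-\delta/3})$. Each $D$ is then short and has $\E|D|^2\ll1$. Theorem~\ref{thm:equi} with $g=0$ shows that $\langle|D|^2\rangle\ll1$ as well. Next replace $\psi$ by its partial Fourier sum of degree $\sqrt L$ in each variable, with a uniform error $O(L^{-J})$. These changes affect both sides of \eqref{eq:transfer} by $O(L^{-J})$. The partial sum involves only $r$ with $h(r)=T^{o(1)}$, so $\psi D$ is now short.

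Finally, by Fourier inversion, $\Psi(LG/\eta)$ is an integral of $e^{ig}$ with $g=\xi\cdot LG/\eta$, taken against a fixed integrable function of $\xi\in\mathbb{R}^{2M}$ with compact support. These $g$ are real-valued and satisfy $\|g\|_{\delta/2}\ll L/\eta$. Thus \eqref{eq:transfer} follows from Theorem~\ref{thm:equi}.

\medskip
\emph{Conclusion.} Take $J=2M+1$, and choose $t$ at random with density proportional to $w(X_t)W((t-T)/H)$. Let $\eta$ be so small that $c_2\eta\le\frac1{20}$ and $3\sqrt\eta\le c_1\varepsilon$. By \eqref{eq:mass}--\eqref{eq:transfer} and Markov's inequality, each of the events
$$
\sum_{j=1}^3|D_j|^2\ge\frac17,\qquad|G|>\frac{\sqrt\eta}L,\qquad\max_j|R_j|>\frac{\sqrt\eta}L
$$
has probability at most $\frac1{10}$ for large $T$. Since $w$ and $W$ are bounded, the set of $t$ at which the density is positive and none of these events occurs has Lebesgue measure $\gg H\langle w\rangle\gg HL^{-2M}$.

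For such $t$, assertion (b) holds by Lemma~\ref{lem:sign}. Also $X_t\in\mathcal B\times\mathcal V$, so that
$$
|F(s_j+it)|\le\frac{2c_1\varepsilon}{3L},\qquad|F'(s_j+it)|\ge c_1,
$$
while $F''$ is bounded in $\sigma\ge1+\delta/2$. On the circle $|s-s_j-it|=\varepsilon/L$ the linear term of the Taylor series of $F$ therefore dominates the rest. By Rouch\'e's theorem $F$ has exactly one zero, counted with multiplicity, inside this circle. This gives (a), and Theorem~\ref{thm:pattern} is proved.

\section{Proof of Theorem~\ref{thm:main} and the corollaries}

Apply Theorem~\ref{thm:pattern} to $F=\zeta'$, with $\varepsilon/20$ in place of $\varepsilon$. Take the $u_j$ to be all the multiples of $\varepsilon/4$ in $[u-K,u+K+1]$, so that $M\le13K/\varepsilon$. Let $t$ satisfy (a) and (b), and let $\gamma$ be the ordinate in (b). Since $|\gamma-t|L\le K$, there is a $j$ with
$$
u+\frac\varepsilon4\le u_j-(\gamma-t)L\le u+\frac\varepsilon2 .
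$$
The zero $\rho'$ that (a) provides for this $j$ satisfies
$$
u+\frac\varepsilon5\le(\gamma'-\gamma)L\le u+\frac{11\varepsilon}{20}.
$$
As $\log\gamma'=L+O(1)$, it satisfies the inequalities of Theorem~\ref{thm:main} when $T$ is large. A given $\rho'$ arises only from $t$ in an interval of length $O_u(1/L)$. We therefore obtain $\gg HL^{1-2M}$ distinct zeros, and Theorem~\ref{thm:main} follows with $C=26K$.

Corollary~\ref{cor:iii} is the case $u=0$, since $|\gamma_c-\gamma'|\le|\gamma-\gamma'|$ and $\varepsilon$ is arbitrary.

For Corollary~\ref{cor:gaps}, use Theorem~\ref{thm:pattern} with $M=m+1$ and $u_j=3j\varepsilon$. At arbitrarily large heights it gives $m+1$ zeros of $F$ in $\sigma>1$ whose ordinates are distinct and lie in an interval of length $(3m+2)\varepsilon/L$. We then let $\varepsilon\to0$.

\end{document}
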